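# Strategic Contention Resolution with Stochastic Arrivals: Capacity Zero or One

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which arrival rates a multiple access channel can sustain when its users are selfish. Users arrive as a Poisson process, each holds one packet, and each minimizes her own expected latency. With *ternary* feedback (idle, success or collision), obedient users are known to sustain rate 0.487. We prove that selfish users sustain no positive rate: every steady state that is in equilibrium has infinite expected latency. This holds even if the protocol uses unbounded memory and shared randomness. For arbitrary time-dependent equilibrium protocols, we show that every moment of the latency of order greater than 1 is unbounded. In contrast, if the channel reports the *number* of transmitters, we construct a steady state in equilibrium with finite expected latency for every rate below 1.

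**Keywords:** contention resolution, channel capacity, limited feedback, game theory

## 1 Introduction

A multiple access channel delivers a packet in a time slot only if exactly one user transmits in it. Since nobody coordinates the users, they need a *contention resolution* protocol. The classical measure of such protocols is *capacity*: the largest rate of random packet arrivals that can be served with finite expected latency.

Classical protocols ask users to wait, and a selfish user may refuse. Fiat, Mansour and Nadav [FMN07] therefore looked for protocols that are in equilibrium. For a batch of $n$ users and ternary feedback, they found one that finishes in time $O(n)$ with high probability. Christodoulou, Ligett and Pyrga [CLP14] considered the richer *multiplicity* feedback. Christodoulou, Gairing, Nikoletseas, Raptopoulos and Spirakis [CGNRS16], whose paper is our starting point, asked what survives when feedback is reduced to acknowledgments.

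The question behind this line of work is how much feedback a channel needs in order to serve selfish users well. These papers study it for a single batch of known size. There, good behavior can be enforced by a deadline, after which the channel is blocked for a very long time. On a channel with ongoing arrivals, such a blockage creates a larger backlog, whose members must in turn be kept from cheating. We determine the capacity for selfish users under both ternary and multiplicity feedback.

### 1.1 Our Results

Our main result is that **with ternary feedback the selfish capacity is 0** (Theorem 7). For every arrival rate $\lambda>0$, every steady state in equilibrium has infinite expected latency. We assume nothing about the form of the protocol. If the steady-state requirement is dropped, so that the rules may change arbitrarily over time, then the $p$-th moment of the latency is unbounded for every $p>1$ (Theorem 8).

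Both theorems rest on one kind of deviation, introduced in Section 3. A player runs the protocol under several *aliases* at once. Ternary feedback cannot distinguish her from several honest players. In Section 4 we show that aliases are profitable in a backlog of size $\ell$ unless larger backlogs are much more likely. This cannot hold at every scale if the mean backlog is finite. The same deviation gives a short lower bound for a batch of uncertain size, which also holds in the acknowledgment-only model (Proposition 2).

In Section 5 we show that **with multiplicity feedback the selfish capacity is 1** (Theorem 10). Here selfishness costs no capacity at all. The protocol uses public coins and an unbounded punishment, which occurs with probability zero when everybody obeys.

Theorems 7 and 8 cover acknowledgment-based protocols, provided that a cheater can listen to the channel. They leave open the dynamic game in which cheaters too receive only acknowledgments. We also leave open the feedback $0/1/2/3^+$, and we do not address the question in [CGNRS16] about batches of known size. Three technical lemmas are proved in the Appendix.

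### 1.2 Related Work

For obedient users with ternary feedback, splitting algorithms reach rate 0.487; see Gallager's survey [G85]. Pippenger [P81] showed that multiplicity feedback allows every rate below 1. Goldberg, MacKenzie, Paterson and Srinivasan [GMPS00] obtain constant expected delay at rates up to $1/e$ for users who share a clock. Goldberg and Lapinskas [GL26] recently proved that all backoff protocols are unstable. Their result limits a class of algorithms, whereas ours comes from incentives.

The strategic batch problem was studied further in [CGNRS17, CMS18], and with adversarially selected participants in [CCKK23]. The closest work with random arrivals is by MacKenzie and Wicker [MW03], who find stable equilibria for slotted ALOHA. Their users know the backlog, pay for each transmission and discount the future. We keep the latency objective and free transmissions of [FMN07, CGNRS16]. We know of no earlier capacity result for that game.

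Several ideas come from elsewhere. Aliases are a form of false-name manipulation [YSM04], and our view of a random population is that of Poisson games [M98]. The proof of Lemma 3 follows the pattern of Stein's method for concentration [C07]. In Section 5, identifying users by random weighings follows [ER63, P81], exposing cheaters through transmission counts follows [CLP14], and punishing by persistent transmission follows [FMN07, CGNRS16].

## 2 Model

**Game Structure.** At the start of each slot, an independent Poisson($\lambda$) number of players arrive, each with one packet. A player is identified with her *type* $x=(a_x,\omega_x)$, where $a_x$ is her arrival slot and $\omega_x$ is a private uniform seed in $[0,1]$. The players thus form a Poisson process $\eta$, whose intensity measure $\Lambda$ has mass $\lambda$ per slot.

A player is *pending* until the first slot $T_x$ in which she is the only transmitter. She then leaves. After slot $t$ the channel announces feedback $F_t$. *Multiplicity* feedback is the number of transmitters. *Ternary* feedback says only whether this number is $0$, $1$ or $2^+$.

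**Transmission protocols.** Before slot $t$ everybody sees a signal $Z_t$. The process $Z$ is independent of $\eta$ and may contain public coins or a clock. The *public history* consists of all feedback and signals so far. As usual in full-sensing models, newcomers know it too.

A *protocol* is a measurable rule, common to all players, that maps the slot, the public history and a type to "transmit" or "stay quiet". A player's own past actions are determined by these data.

Let $\mathcal H_t$ be the $\sigma$-field generated by $Z$ and by the arrivals and feedback up to slot $t$. In a *run* of a protocol, the arrivals after $t$ are independent of $\mathcal H_t$, and together with $\mathcal H_t$ they determine the rest of the run. We consider two kinds of run:

- In a run *from an empty start*, arrivals begin in slot 1.
- In a *steady state*, slots range over $\mathbb Z$, the rule commutes with time shifts, and $(\eta,Z,F)$ is stationary.

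**Individual utility.** The *latency* of $x$ is $T_x-a_x$. Let $D_t$ be the latency of a player with a fresh seed who is added in slot $t$. She represents a typical arrival, by the *Mecke formula* [LP17]: for $g\ge0$,
$$\mathbb E\sum_{x\in\eta}g(\eta,x)=\int\mathbb E\,g(\eta+x,x)\,\Lambda(dx).$$
We always apply this formula to the arrivals after some slot $s$, conditionally on $\mathcal H_s$. In a steady state, the expected number of players pending after a slot is $\lambda\sum_{k\ge0}\Pr(D_0>k)=\lambda\mathbb ED_0$.

**Equilibria.** A *deviation* is any rule based on a player's type, the public history and private randomness. A run is *in equilibrium* if, for every $t$, no deviation of the added player lowers $\mathbb ED_t$. Requiring optimality after every history, as in [CGNRS16], is more demanding, so our impossibility results cover that notion too.

Let $T_x^\sigma$ be the success time of $x$ when she alone uses the deviation $\sigma$. By the Mecke formula, in equilibrium every finite interval $I$ satisfies
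$$\mathbb E\sum_{x\in\eta:\,a_x\in I}(T_x-a_x)\le\mathbb E\sum_{x\in\eta:\,a_x\in I}(T_x^\sigma-a_x).\tag{1}$$

**Capacity.** The *selfish capacity* is the supremum of the rates that admit a steady state in equilibrium with $\mathbb ED_0<\infty$. It is 0 if there is no such rate. It is at most 1, since a slot serves at most one player.

**Notation.** We write $\|X\|_q=(\mathbb E|X|^q)^{1/q}$. Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $\lambda$ and on the exponent $q$ in use. We use Burkholder's inequality [B73] in the following form: martingale differences $d_i$ satisfy $\|\sum_i d_i\|_q^2\le C\sum_i\|d_i\|_q^2$ for $q\ge2$.

## 3 Deviating with aliases

In Sections 3 and 4 the feedback is ternary. Fix an interval of $\ell$ slots, and renumber time so that it is $I=\{1,\dots,\ell\}$. Given $\mathcal H_0$, we regard all quantities as functions of the arrivals after slot 0, which we again call $\eta$.

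For $h\in\{0,1,2^+\}^\ell$, let $\mathcal S(h)$ be the set of types arriving in $I$ that, under feedback $h$, transmit during $I$ only in slots $v$ with $h_v=2^+$. Put
$$\vec F=(F_1,\dots,F_\ell),\qquad\mathcal S=\mathcal S(\vec F),\qquad\nu=\Lambda(\mathcal S).$$
Both $\mathcal S$ and $\nu$ are publicly known after slot $\ell$. The players who arrived in $I$ and are then still pending are exactly the points of $\eta$ in $\mathcal S$. Adding a player of a type in $\mathcal S$ changes no feedback and no departure in $I$, because she only joins existing collisions.

Let $\mathcal Y$ be a set of types, finitely many per slot, each of which lies in $\mathcal S$ or arrives after slot $\ell$. Player $x$ *uses the aliases* $\mathcal Y$ if, from slot $\ell+1$ on, she transmits whenever the protocol tells at least one member of $\mathcal Y\cup\{x\}$ to do so.

**Lemma 1.** *Suppose $x$ is present at the start of slot $\ell+1$ and uses the aliases $\mathcal Y$. Then she succeeds no later than the first member of $\mathcal Y\cup\{x\}$ does in the obedient run with arrivals $\eta+\mathcal Y$.*

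*Proof.* The two runs have the same feedback and departures up to slot $\ell$. Suppose they agree before some later slot. If no member of $\mathcal Y\cup\{x\}$ is told to transmit, the slot has the same outcome in both. If some member is, and another player transmits too, both runs have a collision. In the remaining case, $x$ transmits alone and succeeds. So the runs agree until $x$ succeeds, and no member of $\mathcal Y\cup\{x\}$ succeeds earlier. ∎

A single alias already has a strong consequence for a batch whose size is not known exactly.

**Proposition 2.** *Suppose a Poisson($n$) number of players arrive in slot 1 and nobody arrives later. In every equilibrium, with ternary feedback or with acknowledgments only, the latency has infinite second moment or standard deviation at least $n^{3/2}/6$.*

*Proof.* Assume the second moment is finite, and let $K$ be the number of players. Consider using one alias with a fresh seed from slot 1. If the protocol is acknowledgment-based, so is this deviation. By (1), Lemma 1 with $\ell=0$, and the Mecke formula,
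$$n\,\mathbb E\sum_xT_x\le\mathbb E\sum_{x\ne y}\min(T_x,T_y)=\mathbb E\Big[(K-1)\sum_xT_x-\sum_{\{x,y\}}|T_x-T_y|\Big].$$
Success times are distinct integers, so the last sum is at least $(K^3-K)/6$, whose mean is at least $n^3/6$.

Let $T$ be the success time of an added player and $K'$ the number of her opponents. Then $\mathbb E[(K-1-n)\sum_xT_x]=n\operatorname{Cov}(K',T)$, so $\operatorname{Cov}(K',T)\ge n^2/6$. Since $\operatorname{Var}K'=n$, Cauchy–Schwarz finishes the proof. ∎

To argue similarly in the middle of a run, we need a count that stays concentrated whatever the feedback has revealed. Let $B$ be the number of players who arrive in $I$ and are pending after slot $\ell$. Call such a player $y$ *redundant* if every slot of $I$ in which she transmitted had at least three transmitters. Let $N$ be the number of redundant players.

A player $y\in\eta$ is redundant exactly when $y\in\mathcal S(\vec F(\eta-y))$, and then $\vec F(\eta-y)=\vec F(\eta)$. The Mecke formula therefore gives, for $g\ge0$,
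$$\mathbb E\Big[\int_{\mathcal S}g(\eta+y,y)\,\Lambda(dy)\Bigm|\mathcal H_0\Big]=\mathbb E\Big[\sum_{y\text{ redundant}}g(\eta,y)\Bigm|\mathcal H_0\Big].\tag{2}$$

**Lemma 3.** *Let $\ell\ge1$. Then $N\le B\le N+2\ell$. Conditionally on $(\mathcal H_0,\vec F)$, we have $\mathbb EN=\nu$ and $\|(N-\nu)^+\|_q\le C\sqrt\ell$ for every fixed $q\geq 1$.*

*Proof.* A player counted by $B$ but not by $N$ transmitted in a slot of $I$ with exactly two transmitters. There are at most $2\ell$ such players.

Now condition on $\mathcal H_0$ and on $\vec F=h$. Taking $g(\eta,y)=\mathbf 1\{\vec F(\eta)=h\}\,\varphi(N(\eta-y))$ in (2) yields
$$\nu\,\mathbb E\varphi(N)=\mathbb E\sum_{y\text{ redundant}}\varphi(N(\eta-y)).$$
With $\varphi=1$ this says $\mathbb EN=\nu$.

Let $d(y)$ count the slots of $I$ in which $y$ is one of exactly three transmitters. When a redundant $y$ is removed, another redundant player stays redundant unless the two share such a slot. Hence $N(\eta-y)\ge N-1-2d(y)$. Also $\sum_yd(y)\le3\ell$. For convex nondecreasing $\varphi$, the tangent at $N$ therefore gives
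$$\nu\,\mathbb E\varphi(N)\ge\mathbb E\big[N\varphi(N)-(N+6\ell)\varphi'(N)\big].$$

It suffices to treat $q\ge3$. Take $\varphi(s)=((s-\nu)^+)^{q-1}$ and write $\Delta=(N-\nu)^+$. Then
$$\mathbb E\Delta^q\le(q-1)\,\mathbb E\big[(\Delta+\nu+6\ell)\Delta^{q-2}\big].$$
The norm $z=\|\Delta\|_q$ is finite, since $N$ is at most the number of arrivals in $I$. As $\nu\le\lambda\ell$, Hölder's inequality gives $z^2\le qz+q(\lambda+6)\ell$. Thus $z\le C\sqrt\ell$. ∎

## 4 Impossibility with ternary feedback

Call an interval $J$ *congested* if at least $\lambda|J|/2$ of the players who arrive in $J$ are pending after its last slot. Let $\pi(k)$ be the supremum, over intervals of length $k$, of the probability of congestion.

Players cannot observe congestion, but they can observe the event
$$G=\{\nu\ge\varepsilon\ell\}.$$
The next lemma, proved in Appendix A, fixes $\varepsilon$.

**Lemma 4.** *There is $\varepsilon>0$, depending only on $\lambda$, such that $0<\Pr(I\text{ is congested})\le2\Pr(G)$ for every $\ell\ge1$.*

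On $G$, our deviator takes one alias from $\mathcal S$, which lets her jump the queue. She also takes a thin stream of future aliases. These ensure that she is delayed for long only if later arrivals are delayed as well.

Let $\theta_v=v^{-3/4}$, let $n_v$ be the number of arrivals in slot $v$, and define
$$L_u=\prod_{v=\ell+1}^u(1+\theta_v)^{n_v}e^{-\lambda\theta_v}\qquad(u\ge\ell).$$
This is the likelihood ratio of arrival rates $\lambda(1+\theta_v)$ against $\lambda$ on the slots $\ell+1,\dots,u$. The process $(L_u)$ is a mean-one martingale independent of $\mathcal H_\ell$. The following bound is proved in Appendix B.

**Lemma 5.** *For $\ell\le w\le u$ and fixed $q\ge2$, we have $\|L_u\|_q\le C$ and $\|L_u-L_w\|_q\le Cw^{-1/4}$.*

The deviators' total loss in slot $u$ will be bounded by
$$Y_u=\mathbf 1_G\,B\Big(\frac N\nu L_u-1\Big)^+,$$
which is understood to be 0 outside $G$. On $G$ we have $Y_u\le B\big((N-\nu)^+L_u/\nu+|L_u-1|\big)$. Lemmas 3 and 5 and Hölder's inequality give, for fixed $q\ge1$,
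$$\mathbb E[Y_u^q\mid\mathcal H_0,\vec F]\le(C\ell^{3/4})^q\,\mathbf 1_G,\qquad\mathbb E[(\mathbf 1_GBN/\nu)^q\mid\mathcal H_0,\vec F]\le(C\ell)^q\,\mathbf 1_G.\tag{3}$$

For $u\ge16\ell$, let $\chi_u$ be the indicator that *every* interval of length $\lfloor u/2\rfloor$ inside $\{\ell+1,\dots,u\}$ is congested. The next lemma says that only congestion on a larger scale can deter the deviation.

**Lemma 6.** *Consider a run in equilibrium in which every $\mathbb ED_t$ is finite. If $\ell$ is large enough in terms of $\lambda$, then*
$$c\,\ell^2\Pr(G)\le\sum_{u\ge16\ell}\mathbb E[Y_u\chi_u].$$

*Proof.* Define the deviation $\sigma$ as follows. A player who arrives in $I$ obeys up to slot $\ell$, and keeps obeying if $G$ fails. On $G$ she uses these aliases:

- one type $y$, drawn from $\Lambda$ restricted to $\mathcal S$ and normalized;
- the points of an independent Poisson process $\zeta$, with rate $\lambda\theta_v$ in each slot $v>\ell$.

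For $u\ge\ell$, let $B_u$ and $N_u$ count the players among those counted by $B$ and $N$ who are still pending after slot $u$.

By Lemma 1, on $G$ the event $T^\sigma_x>u$ implies that, in the run $\eta+y+\zeta$, neither $x$, nor $y$, nor any point of $\zeta$ has left by slot $u$. Applying (2) for each fixed $\zeta$ gives
$$\mathbb E\Big[\mathbf 1_G\sum_{a_x\in I}\mathbf 1\{T_x^\sigma>u\}\Big]\le\mathbb E\Big[\mathbf 1_G\frac{B_uN_u}\nu\,\mathbf 1\{\text{no point of $\zeta$ has left by }u\}\Big],$$
where the right side refers to the run $\eta+\zeta$.

The process $\eta+\zeta$ has rate $\lambda(1+\theta_v)$ in slot $v>\ell$. Given this process, each of its points in slot $v$ lies outside $\zeta$ independently with probability $1/(1+\theta_v)$. So the right side equals $\mathbb E[\mathbf 1_GB_u\xi_u]$ in the original run, where
$$\xi_u=\frac{N_u}\nu\,L_u\prod_{z\in\eta:\ a_z>\ell,\ T_z\le u}(1+\theta_{a_z})^{-1}.$$
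Now (1) gives $\sum_{u\ge\ell}\mathbb E[\mathbf 1_GB_u]\le\sum_{u\ge\ell}\mathbb E[\mathbf 1_GB_u\xi_u]$. The left side is finite, so
$$\sum_{u\ge\ell}\mathbb E\big[\mathbf 1_GB_u(1-\xi_u)^+\big]\le\sum_{u\ge\ell}\mathbb E\big[\mathbf 1_GB_u(\xi_u-1)^+\big].\tag{4}$$

*The left side of (4).* Given $(\mathcal H_0,\vec F)$, Lemma 3 shows that $\mathbb E(\nu-N)^+=\mathbb E(N-\nu)^+\le C\sqrt\ell$. Hence $\Pr(N\ge\nu/2\mid G)\ge1/2$ for large $\ell$. Independently, $\sup_uL_u\le2$ with probability at least $1/2$, by the maximal inequality for nonnegative martingales.

Suppose that $G$ and both these events occur. The count $N_u$ falls from $N$ to 0, by at most one per slot. So for each integer $1\le j\le\nu/4$ there is a slot $u$ with $N_u=j$. In that slot $B_u\ge j$ and $\xi_u\le1/2$. Summing over $j$ shows that the left side of (4) is at least $c\ell^2\Pr(G)$.

*The right side of (4).* We always have $\mathbf 1_GB_u(\xi_u-1)^+\le Y_u$. By (3), the terms with $u<16\ell$ contribute at most $C\ell^{7/4}\Pr(G)$.

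Let $u\ge16\ell$ and $k=\lfloor u/2\rfloor$. Let $E_u$ be the event that some interval of length $k$ in $\{\ell+1,\dots,u\}$ has fewer than $3\lambda k/4$ arrivals. A Chernoff bound gives $\Pr(E_u)\le ue^{-cu}$. If $\chi_u=0$ and $E_u$ fails, then at least $\lambda k/4$ players who arrived after slot $\ell$ have left by slot $u$. The product in $\xi_u$ is then at most $(1+\theta_u)^{-\lambda k/4}\le e^{-cu^{1/4}}$.

The pair $(L_u,E_u)$ is independent of $\mathcal H_\ell$. By (3), Lemma 5 and Cauchy–Schwarz,
$$\mathbb E\big[\mathbf 1_GB_u\xi_u(1-\chi_u)\big]\le\mathbb E\Big[\mathbf 1_G\frac{BN}\nu\Big]\,\mathbb E\big[L_u(\mathbf 1_{E_u}+e^{-cu^{1/4}})\big]\le C\ell\Pr(G)\,e^{-cu^{1/4}}.$$
These terms sum to at most $C\ell\Pr(G)$. Altogether,
$$c\ell^2\Pr(G)\le C\ell^{7/4}\Pr(G)+\sum_{u\ge16\ell}\mathbb E[Y_u\chi_u].$$
For large $\ell$ the first term on the right can be absorbed into the left side. ∎

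A protocol might still try to trigger long congestion precisely when $Y_u$ is unusually large. In a steady state this fails, because a long congested interval follows many shifted copies of $I$, and most of them are ordinary.

**Theorem 7.** *With ternary feedback and any rate $\lambda>0$, every steady state in equilibrium has infinite expected latency. Hence the selfish capacity is 0.*

*Proof.* Suppose that $\mathbb ED_0<\infty$, and put $\Pi(m)=\sum_{k\ge m}\pi(k)$. If the $k$ slots ending at slot 0 are congested, then at least $\lambda k/2$ players are pending after slot 0. Summing over $k$ gives $\Pi(1)\le2\mathbb ED_0$. With Lemma 4, we get $0<\Pi(m)<\infty$ for every $m\ge1$.

**Claim 1.** *For $u\ge16\ell$ and $k=\lfloor u/2\rfloor$,*
$$\mathbb E[Y_u\chi_u]\le C\ell^{3/4}\big(\pi(k)+(\ell/u)^2\Pr(G)\big).$$

To prove the claim, let $w=\lceil\sqrt{u\ell}\,\rceil$ and $r=\lfloor u/(2w)\rfloor$. Then $\ell\le w\le u/2$ and $r\ge\sqrt{u/\ell}/8$. Write
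$$\rho=\ell^{3/4}(\ell/u)^{1/8}\Pr(G)^{1/16}.$$

We have $Y_u\le Y_w+R$, where $R=\mathbf 1_G(BN/\nu)|L_u-L_w|$. By (3) and Lemma 5,
$$\|R\|_{16}\le C\ell\,w^{-1/4}\Pr(G)^{1/16}\le C\rho.$$
Since $\mathbb E\chi_u\le\pi(k)$, Hölder's inequality gives $\mathbb E[R\chi_u]\le C\rho\,\pi(k)^{15/16}$.

For $0\le i<r$, let $Y^{(i)}$ and $\chi^{(i)}$ be the variables $Y_w$ and $\chi_u$ with the time origin moved to slot $iw$. Let $J=\{u-k+1,\dots,u\}$. Since $\ell+iw\le rw\le u-k$, the interval $J$ lies inside $\{\ell+iw+1,\dots,u+iw\}$. So $\chi^{(i)}=1$ implies that $J$ is congested. By stationarity,
$$\mathbb E[Y_w\chi_u]=\frac1r\sum_{i<r}\mathbb E\big[Y^{(i)}\chi^{(i)}\big]\le\mathbb E\Big[\mathbf 1\{J\text{ is congested}\}\cdot\frac1r\sum_{i<r}Y^{(i)}\Big].$$

The variable $Y^{(i)}$ is $\mathcal H_{(i+1)w}$-measurable. By (3), $\mu_i=\mathbb E[Y^{(i)}\mid\mathcal H_{iw}]$ is at most $C\ell^{3/4}$. The variables $Y^{(i)}-\mu_i$ are martingale differences, so Burkholder's inequality and (3) give
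$$\Big\|\frac1r\sum_{i<r}\big(Y^{(i)}-\mu_i\big)\Big\|_{16}\le Cr^{-1/2}\ell^{3/4}\Pr(G)^{1/16}\le C\rho.$$
Applying Hölder's inequality again and adding the bound for $R$, we obtain
$$\mathbb E[Y_u\chi_u]\le C\ell^{3/4}\pi(k)+C\ell^{3/4}\big((\ell/u)^2\Pr(G)\big)^{1/16}\pi(k)^{15/16}.$$
The claim follows from $a^{1/16}b^{15/16}\le a+b$.

Now sum Claim 1 over $u\ge16\ell$ and apply Lemma 6:
$$c\ell^2\Pr(G)\le C\ell^{3/4}\Pi(\ell)+C\ell^{7/4}\Pr(G).$$
For all large $\ell$, this and Lemma 4 yield
$$\pi(\ell)\le C\ell^{-5/4}\,\Pi(\ell).\tag{5}$$
Summing (5) over $\ell\ge m$ gives $\Pi(m)\le Cm^{-1/4}\Pi(m)$ for all large $m$. This contradicts $0<\Pi(m)<\infty$. ∎

Lemma 6 did not use stationarity, and a slightly higher moment can replace the averaging step.

**Theorem 8.** *With ternary feedback and any rate $\lambda>0$, every run from an empty start that is in equilibrium satisfies $\sup_t\mathbb E[D_t^p]=\infty$ for every $p>1$.*

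*Proof.* Suppose the supremum is finite for some $p>1$. Constants may now depend on $p$ and on this supremum.

If an interval of length $k$ is congested, then at least $\lambda k/4$ players arrive in its last $\lfloor k/8\rfloor$ slots, or at least $\lambda k/4$ of its arrivals have latency above $k/8$. The Chernoff and Markov inequalities give $\pi(k)\le Ck^{-p}$.

Choose $q\ge2$ with $p(1-1/q)>1$. Then $b(k)=\pi(k)^{1-1/q}$ is positive and summable. For any interval of large length $\ell$, Lemma 6, Hölder's inequality and (3) give
$$c\ell^2\Pr(G)\le C\ell^{3/4}\Pr(G)^{1/q}\sum_{k\ge\ell}b(k).$$
The constants do not depend on the position of the interval. By Lemma 4, $b(\ell)\le C\ell^{-5/4}\sum_{k\ge\ell}b(k)$. This is (5) with $b$ in place of $\pi$, and it leads to the same contradiction. ∎

Both theorems remain true if a player deviates only when, given what she knows, she expects to save more than a fixed number $\kappa$ of slots. This adds $\kappa\,\mathbb E[\mathbf 1_GB]\le C\kappa\ell\Pr(G)$ to the right side of (4), which is absorbed for large $\ell$.

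## 5 An equilibrium protocol for every rate below one

We now assume multiplicity feedback, and let the signals $Z_t$ be independent public random numbers. Fix $0<\lambda<1$ and $\delta\in(0,1]$ with $\lambda(1+2\delta)<1$. A large constant $A$ is chosen below.

The protocol $\mathcal P$ runs in *epochs*. A *name* is a public string that exactly one pending player knows to be hers. Each epoch begins with two named players left over from the previous one, called the *guards*. It has four phases.

1. **Roll call.** All pending players transmit for one slot. If the count is $k+2$, the $k$ transmitters other than the guards form the *batch*. Later arrivals stay quiet until the next roll call.
2. **Naming.** The members of the batch obtain names as described below. Let $\tau_k$ be the duration of this phase, with $\tau_0=0$.
3. **Padding.** Only the guards transmit, for $A+\delta k-1-\mathbb E\tau_k$ slots. A public coin rounds this number up or down without changing its mean.
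4. **Service.** The $k+2$ named players are put in a fresh, uniformly random public order. The first $k$ transmit one at a time and leave. The last two become the next guards.

Naming proceeds in *rounds* until the whole batch is named. Both guards transmit in every slot, so nobody succeeds. The *reading* of a slot is its count minus 2. A round with $j\ge1$ unnamed members uses the labels $\{0,1\}^b$, where $M=2^b$ satisfies $4j\le M<8j$. It has three steps.

- **Commit.** For $b$ slots, each unnamed member transmits with probability $1/2$ per slot. Her actions form her *label*. Let $z_v$ be the number of members with label $v$.
- **Weigh.** In each slot a uniformly random public set of labels is drawn, and the unnamed members with those labels transmit. This continues until $z$ is the only nonnegative integer vector with sum $j$ that fits the readings of this step.
- **Audit.** With probability $1/M$, decided by a fresh public coin, $M$ more slots follow, one per label. In each, the holders of that label transmit.

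A member whose label is unique takes the epoch, round and label as her name.

Finally, an **alarm** is raised as soon as the public history becomes impossible under obedient play. From then on every player, present or future, transmits in every slot. The alarm is self-enforcing. With positive probability two players arrive in the next slot and collide forever, so a pending player has infinite expected latency whatever she does.

The following lemma is proved in Appendix C.

**Lemma 9.** *The norm $\|\tau_k\|_2$ is finite for every $k$, and is $o(k)$ as $k\to\infty$.*

Choose $c_0$ with $\|\tau_k\|_2\le\delta k+c_0$ for all $k$, and let $A=\max\{2c_0+2,\ 16/\lambda+6\}$. The mean padding is then at least $A/2$. Given the batch size $k$, the first three phases have expected length $A+\delta k$, and the epoch length $X$ satisfies
$$X\ge A/2,\qquad\mathbb EX=A+(1+\delta)k,\qquad\|X\|_2\le2A+(1+2\delta)k.\tag{6}$$

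**Theorem 10.** *With multiplicity feedback and any rate $0<\lambda<1$, the protocol $\mathcal P$ has a steady state that is in equilibrium and has finite expected latency. Hence the selfish capacity is 1.*

*Proof.* Let $X_i$ and $K_i$ be the length and batch size of epoch $i$ under obedient play. Given the public history before its roll call, $K_{i+1}$ is Poisson with mean $\lambda X_i$. Thus $(X_i)$ is a Markov chain on the positive integers, and $\|K_{i+1}\|_2\le\lambda\|X_i\|_2+1$. By (6),
$$\|X_{i+1}\|_2\le2A+3+\lambda(1+2\delta)\|X_i\|_2.$$
The second moments stay bounded, so the chain has a stationary distribution with finite second moment.

Take a two-sided stationary sequence of epochs, bias it by the length of epoch 0, and place the time origin uniformly in that epoch. This gives a steady state. The epochs can be read off the public history, since each maximal run of successes is followed by a roll call. The total waiting time accrued during epoch $i$ is at most $X_i(2+K_i+K_{i+1})$, which has finite mean. So the expected backlog is finite, and therefore so is the expected latency.

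It remains to check incentives. Add a player, Alice. We allow her two liberties: she may choose her labels as she likes, and she may skip roll calls until she first answers one. Any other departure from $\mathcal P$ is a *violation*.

**Claim 2.** *A deviation that commits a violation with positive probability has infinite expected latency.*

It suffices to show that her first violation leads, with positive conditional probability, to an alarm while she is pending.

In padding or service the count is known in advance. A violation changes it and does not let her succeed. At a roll call, the only possible violation is to stay quiet as a guard. With positive probability the batch is empty, and the count is then 1, which raises the alarm.

Now suppose the violation occurs in a naming round. Before an alarm, she cannot succeed in this round, because a guard other than herself always transmits. The weighing almost surely ends or raises an alarm, since each weighing separates any two candidate vectors with probability at least $1/2$. So with positive probability there is an alarm or an audit.

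To avoid an alarm, the audit readings must sum to $j$ and must explain every earlier reading of the round. If Alice behaves correctly in the audit, it reveals the true vector $z$, which contradicts the reading she falsified. If she does not, the sum can equal $j$ only if she is an unnamed member who reports exactly one label, different from her own. This contradicts the reading of a commit slot in which the two labels differ. Claim 2 follows.

From now on we consider only deviations without violations.

**Claim 3.** *Alice's choice of labels does not affect the distribution of her latency.*

When she chooses a bit of her label, the corresponding bits of the others are uniform and independent of all she knows. So the others' labels, each XORed with hers, are independent and uniform however she chooses. Given the labels, the law of the round's length and of who is named is invariant under permutations of the label set, and in particular under XOR with her label. That law is therefore the same as under obedience. Later rounds, the padding and the service order use fresh randomness. Claim 3 follows.

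**Claim 4.** *Alice gains nothing by skipping her first roll call.*

At a roll call, let $m$ be $\lambda$ times the length of the previous epoch. The number $K$ of other players who join the batch is Poisson($m$), and $m\ge\lambda A/2$ by (6).

We first show that a guard's expected remaining time is at most $2A+2m$. We count only the time spent in the next $n$ epochs, and use induction on $n$. If the batch has size $k$, a named player is kept as a guard with probability $2/(k+2)$, independently of the epoch's length. The next value of $m$ has mean $\lambda(A+(1+\delta)k)\le A+k$. By the induction hypothesis, her expected time in later epochs is at most
$$\frac2{k+2}(4A+2k)\le g(k),\qquad\text{where }g(k)=\frac{8A}{k+1}+4.$$
Since $\mathbb E[1/(K+1)]\le1/m$,
$$\mathbb Eg(K+1)\le\mathbb Eg(K)\le16/\lambda+4\le A-2.$$
A guard's expected time is thus at most $A+(1+\delta)m+A-2\le2A+2m$. This completes the induction, and monotone convergence removes the truncation.

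If Alice answers the roll call, the batch has size $K+1$. Her expected remaining time is then at most
$$A+(1+\delta)(m+1)+\mathbb Eg(K+1)\le2A+(1+\delta)m.$$
If she skips it, she waits through an epoch of expected length $A+(1+\delta)m$. Whichever epoch she joins later, she waits at least $A$ more slots in expectation before its service begins. So skipping costs at least $2A+(1+\delta)m$, which proves Claim 4.

By Claims 2–4, no deviation lowers her expected latency. ∎

## A Proof of Lemma 4

Let $\alpha>0$ be the probability that a slot has at least $1+\lambda$ arrivals. At most $\ell$ players leave during $I$, so $I$ is congested if all its slots have that many arrivals. Hence $\Pr(I\text{ is congested})\ge\alpha^\ell$.

Given $\mathcal H_0$, each of the $3^\ell$ sets $\mathcal S(h)$ is deterministic. If $I$ is congested and $G$ fails, then some $\mathcal S(h)$ of measure below $\varepsilon\ell$ contains at least $\lambda\ell/2$ points of $\eta$. A Poisson variable of mean $\mu<s$ is at least $s$ with probability at most $(e\mu/s)^s$. For $\varepsilon<\lambda/2$, a union bound gives
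$$\Pr(I\text{ is congested and }G\text{ fails})\le\big(3(2e\varepsilon/\lambda)^{\lambda/2}\big)^\ell.$$
Choose $\varepsilon$ so that the base is at most $\alpha/2$. The right side is then at most half the probability that $I$ is congested. ∎

## B Proof of Lemma 5

The factors $f_v=(1+\theta_v)^{n_v}e^{-\lambda\theta_v}$ are independent and have mean 1. Moreover,
$$\mathbb Ef_v^q=\exp\big(\lambda((1+\theta_v)^q-1-q\theta_v)\big)\le\exp(C\theta_v^2).$$
Since $\sum_v\theta_v^2<\infty$, we get $\|L_u\|_q\le C$.

As $\theta_v\le1$, we have $|f_v-1|\le\theta_v(2^{n_v}+\lambda)$. Hence the martingale difference $L_v-L_{v-1}=L_{v-1}(f_v-1)$ has $q$-norm at most $C\theta_v$. Burkholder's inequality gives
$$\|L_u-L_w\|_q^2\le C\sum_{v>w}v^{-3/2}\le Cw^{-1/2}.\qquad∎$$

## C Proof of Lemma 9

Consider a round with $j$ unnamed members and true vector $z$. Let $z'$ be a candidate that differs from $z$ in $s\ge1$ coordinates. By [E45], the sum of a uniformly random subset of $s$ nonzero reals takes any given value with probability at most
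$$2^{-s}\binom s{\lfloor s/2\rfloor}\le\min\{1/2,\ s^{-1/2}\}.$$
This bounds the probability that one weighing fails to separate $z'$ from $z$.

There are at most $(M(j+1))^{\sqrt j}$ candidates with $s\le\sqrt j$, and at most $2^{M+j}$ in all. So more than $r$ weighings are needed with probability at most
$$(M(j+1))^{\sqrt j}\,2^{-r}+2^{M+j}\min\{1/2,\ j^{-1/4}\}^r.$$
Both terms are at most 1 for some $r=O(j/\log(2j))$, and each further weighing at least halves them. The weighing therefore has $L^2$ length $O(j/\log(2j))$. The commit step takes $O(\log(2j))$ slots, and the audit has $L^2$ length $\sqrt M$. Thus for every $\gamma>0$ there is $c_\gamma$ such that, for all $j$, the round has $L^2$ length at most $\gamma j+c_\gamma\sqrt j$.

In each round a member shares her label with probability at most $(j-1)/M\le1/4$. So the number $j_i$ of unnamed members after $i$ rounds satisfies $\mathbb Ej_i\le k4^{-i}$ and $\mathbb Ej_i^2\le k^24^{-i}$. By Minkowski's inequality,
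$$\|\tau_k\|_2\le\sum_{i\ge0}\big(\gamma k+c_\gamma\sqrt k\big)2^{-i}=2\gamma k+2c_\gamma\sqrt k.$$
Since $\gamma$ is arbitrary, the lemma follows. ∎
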